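\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\newtheorem{maintheorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Flat arrangements and non-special alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Alexander polynomial of a special alternating link is the polynomial $f_A$ of a flat vector arrangement, and every $f_A$ is now known to be log-concave. K\'alm\'an, M\'esz\'aros and Postnikov asked whether the Alexander polynomial of every alternating link has this form. A positive answer would prove Fox's trapezoidal conjecture. We show that the answer is negative. The obstruction is a sharp inequality: the coefficients of $f_A$ have at least the variance of the binomial coefficients of the same degree. We deduce that a prime alternating diagram and all of its twistings are represented by flat arrangements if and only if the diagram is special. We also show that the normalized Alexander polynomial of any non-split alternating link is bounded above, on the positive axis, by a flat arrangement polynomial. Fox's conjecture itself is not settled here.
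\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a non-split alternating link. By theorems of Crowell \cite{crowell} and Murasugi \cite{murasugi}, the polynomial $\Delta_L(-t)$ can be normalized to
\[
F_L(t)=a_0+a_1t+\dots+a_rt^r,\qquad a_i=a_{r-i}>0 .
\]
Fox \cite{fox} conjectured in 1962 that the $a_i$ increase strictly, then stay constant, then decrease strictly. Hafner, M\'esz\'aros and Vidinas \cite{hmv} proved this for special alternating links. It also holds for diagrammatic Murasugi sums of length at most two \cite{ajk,msv} and for closed alternating $3$-braids \cite{braids}. The general case is open, and \cite{cfhkt} gives a recent account.

K\'alm\'an, M\'esz\'aros and Postnikov \cite{kmp} placed the special case in a wider setting. To a matrix $A$ whose columns lie in an affine hyperplane missing the origin, called a \emph{flat} matrix, Li and Postnikov attach the polynomial
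\[
f_A(t)=\sum_B |\det A_B|\,t^{\ext(B)},
\]
which counts bases by external semi-activity (see Section \ref{sec:flat}). Call the link $L$ \textbf{flat} if $F_L=f_A$ for some flat matrix $A$. It is shown in \cite{kmp} that special alternating links are flat, and two problems are posed there that together form a route to Fox's conjecture. The first is whether every $f_A$ is trapezoidal. Gao and Yuan proved that it is \cite{gy1}, and that it is even log-concave \cite{gy2}; see also \cite{setiabrata}. The second, at the end of \cite[Section 7]{kmp}, is whether every alternating link is flat.

We solve the second problem. Log-concavity cannot supply an obstruction, since $F_L$ is expected to have that property too. The finer inequalities of \cite{gy2} depend on the rank of $A$, which we are free to choose. What is needed is a constraint in the opposite direction, saying that the coefficients of $f_A$ cannot be too concentrated, whatever the rank. For a palindromic polynomial $f=\sum_{i=0}^r a_it^i$ with positive coefficients put
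\[
\Var f=\frac1{f(1)}\sum_{i=0}^r\Bigl(i-\frac r2\Bigr)^2a_i .
\]

\begin{maintheorem}\label{thm:intro-var}
If $A$ is flat and $f_A$ has degree $r$, then $\Var f_A\ge r/4$. Equality holds if and only if $f_A$ is a constant multiple of $(1+t)^r$.
\end{maintheorem}

Theorem \ref{thm:var} expresses the excess $\Var f_A-r/4$ as a sum of Brunn--Minkowski deficits of polygons, and describes the matrices for which it vanishes. The following consequence is Corollary \ref{cor:real}.

\begin{corollary*}
If the zeros of $\Delta_L$ are real and not all equal to $1$, then $L$ is not flat. In particular, the figure-eight knot is not flat.
\end{corollary*}

Such examples can be built on every prime diagram that is not special. Let $E$ be the set of crossings of an alternating diagram $D$. For $n\in\Z_{\ge0}^E$, the \textbf{twisting} $D(n)$ is obtained by adding $n_e$ full twists to the band of the Seifert surface at each crossing $e$, so that the diagram stays alternating. The genus and the number of components are unchanged.

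\begin{maintheorem}\label{thm:intro-twist}
Let $D$ be a connected prime alternating diagram. If $D$ is special, then every $D(n)$ represents a flat link. If $D$ is not special, then the vectors $n$ for which $D(n)$ represents a non-flat link have positive lower density in $\Z_{\ge0}^E$.
\end{maintheorem}

See Theorem \ref{thm:twist}. Thus, among prime alternating diagrams, the special ones form the largest class that is closed under twisting and to which the representation theorem of \cite{kmp} extends.

Flat polynomials do still control $F_L$ from one side. Any connected alternating diagram is a Murasugi sum of special ones. Let $L_0$ be the connected sum of the same special pieces, which is a flat link. Write $[k]=1+t+\dots+t^{k-1}$, and let $\sigma(L)$ be the signature.

\begin{maintheorem}\label{thm:intro-comp}
Let $L$ be a non-split alternating link with $\deg F_L=r$, and put $p=(r+|\sigma(L)|)/2$ and $q=(r-|\sigma(L)|)/2$. For all $t>0$,
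\[
\frac{F_L(t)}{F_L(1)}\le\frac{F_{L_0}(t)}{F_{L_0}(1)}\le\frac{[p+1]\,[q+1]}{(p+1)(q+1)} .
\]
\end{maintheorem}

This is contained in Theorem \ref{thm:comp} and Corollary \ref{cor:comp}. Fox's conjecture predicts the weaker bound $F_L(t)/F_L(1)\le[r+1]/(r+1)$, which is therefore true. We stress that our results neither prove nor disprove the conjecture. They show that one proposed route to it is closed.

Theorem \ref{thm:intro-var} says that the following inequality holds to second order at $t=1$. We do not know whether it holds globally.

\begin{question*}
Is $f_A(t)\ge 2^{-r}(1+t)^rf_A(1)$ for every flat $A$ and all $t\ge0$?
\end{question*}

\noindent\textbf{Roadmap of the paper.} Section \ref{sec:knot} writes $F_L$ as a determinant adapted to twisting. Section \ref{sec:flat} recalls $f_A$ and rewrites it in terms of Gale vectors. Theorems \ref{thm:intro-var}, \ref{thm:intro-twist} and \ref{thm:intro-comp} are proved in Sections \ref{sec:var}, \ref{sec:nonflat} and \ref{sec:comp}, respectively.

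\section{Knot theory background}\label{sec:knot}

For a palindromic polynomial $f$ of degree $r$ with positive coefficients we write $\widehat f(\theta)=e^{-r\theta}f(e^{2\theta})$. This function is even, and
\begin{equation}\label{eq:var}
4\Var f=(\log\widehat f\,)''(0).
\end{equation}
In particular $\Var(fg)=\Var f+\Var g$, and $\Var\,(1+t)^r=r/4$.

\subsection{Seifert domains}
Let $D$ be a connected oriented alternating diagram of $L$ with crossing set $E$. Its \textbf{Seifert graph} $\Gamma$ has the Seifert circles as vertices and the crossings as edges. Seifert's algorithm gives a surface $\Sigma$ with one disk for each vertex and one half-twisted band for each edge. We identify $H=H_1(\Sigma;\R)$ with the cycle space of $\Gamma$. Its dimension is $r=\deg F_L$ \cite{crowell,murasugi}. Orient the edges arbitrarily, and let $\xi_e$ be the linear form on $H$ that reads off the coefficient of $e$.

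The Seifert circles cut the sphere into \textbf{domains}, and every crossing lies in one domain. The diagram is \textbf{special} if no circle has crossings on both of its sides. The crossings in a domain $R$, with the circles that bound $R$, form a special alternating diagram $D_R$. Let $H_R\subset H$ be the cycle space of its Seifert graph. Since each circle separates the sphere, the edges of a simple cycle of $\Gamma$ all lie in one domain. Hence $H=\bigoplus_RH_R$. The link $L_0$ of the Introduction is the connected sum of the links of the $D_R$.

Assign integers $\lambda(R)$ to the domains so that $\lambda$ rises by one whenever we cross a Seifert circle from right to left. As $D$ is alternating, all crossings in $R$ have the same sign $\epsilon_R$, and this sign alternates with the parity of $\lambda(R)$. Let $H_\pm$ be the sum of the $H_R$ with $\epsilon_R=\pm1$.

\subsection{The Seifert form}
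Let $V$ be the Seifert matrix of $\Sigma$ in a basis made of bases of the $H_R$. Then $V-V^T$ is, up to sign, the intersection form of $\Sigma$, and $\widehat F_L(\theta)=\pm\det(e^\theta V+e^{-\theta}V^T)$. The surface $\Sigma$ is a Murasugi sum of the surfaces of the $D_R$. With suitable conventions for the sign and the order of the arguments of $V$, this gives the following standard facts; see \cite{cromwell} and \cite[Remark 2.11 and Proposition 2.12]{cfhkt}.
\begin{enumerate}
\item[(V1)] The restriction of $V$ to $H_R$ is the Seifert form of $D_R$. On $H_R$ we have $V+V^T=\epsilon_R\sum_{e\in R}\xi_e\xi_e^T$.
\item[(V2)] For $R\ne R'$ we have $V(H_R,H_{R'})=0$, unless $R$ and $R'$ are adjacent and $\lambda(R')=\lambda(R)+1$.
\end{enumerate}
Write $V=V_0+V_1$, where $V_0$ consists of the diagonal blocks. Let $\epsilon$ be the matrix acting by $\pm1$ on $H_\pm$. For $w\in\R_{>0}^E$ define
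\[
S(w)=\sum_{e\in E}w_e\,\xi_e\xi_e^T,\qquad \Omega=\epsilon(V_0-V_0^T),\qquad J=\epsilon(V_1+V_1^T).
\]
The matrix $S(w)$ is positive definite, $\Omega$ is skew-symmetric, and both are block diagonal with respect to the $H_R$. By (V2), with respect to $H=H_+\oplus H_-$ we have
\[
J=\begin{pmatrix}0&Q\\-Q^T&0\end{pmatrix}
\]
for some matrix $Q$.

\begin{lemma}\label{lem:det}
Let $L(n)$ be the link of $D(n)$, and let $w_e=2n_e+1$. Then
\[
\widehat F_{L(n)}(\theta)=\det\bigl(\cosh\theta\;S(w)+\sinh\theta\;\Omega+J\bigr).
\]
Moreover $\widehat F_{L_0}(\theta)=\det(\cosh\theta\;S(\mathbf 1)+\sinh\theta\;\Omega)$.
\end{lemma}

\begin{proof}
First let $n=0$. Conjugate $e^\theta V+e^{-\theta}V^T$ by the matrix that acts as $e^{\lambda(R)\theta}$ on $H_R$. By (V2) the result is
\[
e^\theta V_0+e^{-\theta}V_0^T+V_1+V_1^T .
\]
Multiplying by $\epsilon$ and using (V1) gives the stated matrix. Its symmetric part is positive definite, so its determinant is positive, and this fixes the sign.

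Adding $n_e$ full twists to a band $e$ in the domain $R$ adds $\epsilon_Rn_e\xi_e\xi_e^T$ to $V$. This leaves $\Omega$ and $J$ unchanged and turns $S(\mathbf 1)$ into $S(w)$. The last assertion follows from (V1), because the Alexander polynomial is multiplicative under connected sum.
\end{proof}

\subsection{Prime diagrams}
The diagram $D$ is \textbf{prime} if no simple closed curve that meets $D$ transversally in two points has crossings on both sides.

\begin{lemma}\label{lem:cycles}
If $D$ is prime and not special, then $\Gamma$ has simple cycles $\alpha\in H_+$ and $\beta\in H_-$ with exactly one common vertex and with $\alpha^TJ\beta=\pm1$.
\end{lemma}

\begin{proof}
Take a Seifert circle $C$ with crossings on both sides. Partition the crossings on $C$ according to the component of $\Gamma-C$ to which they lead. There are at least two parts.

Suppose that some part consists of consecutive crossings along $C$. Take the corresponding component of $\Gamma-C$, together with an arc of $C$ that carries exactly these crossings. This is a connected portion of $D$, and it is joined to the rest of $D$, which is also connected, at just two points. A simple closed curve through these two points separates the two portions, contrary to primeness.

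Every noncrossing partition of a cyclically ordered set has a consecutive part. So there are crossings $e_1,f_1,e_2,f_2$, in this cyclic order on $C$, with $e_1,e_2$ in one part and $f_1,f_2$ in another. Choose a simple cycle $\alpha$ through $e_1,e_2$ and a simple cycle $\beta$ through $f_1,f_2$. They share only the vertex $C$, and as curves on $\Sigma$ they cross exactly once.

If both cycles lay in one domain $R$, we could draw them in the sphere, through the crossings of $R$ and the disks complementary to $R$, as two closed curves that cross once. This is impossible, so they lie in different domains. By (V2), one of $V(\alpha,\beta)$ and $V(\beta,\alpha)$ is zero. The other is then $\pm1$. Hence the two domains are adjacent and have opposite signs, and $\alpha^TJ\beta=\pm1$. Interchange $\alpha$ and $\beta$ if necessary.
\end{proof}

\section{Flat matrices and their Gale vectors}\label{sec:flat}

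\subsection{The polynomial $f_A$}
Let $A$ be a real $d\times N$ matrix of rank $d$, and let $r=N-d$ be its \textbf{corank}. The matrix is \textbf{flat} if $(1,\dots,1)$ lies in its row space. For $U\subset\{1,\dots,N\}$ let $A_U$ be the submatrix with columns in $U$. A \textbf{base} is a set $B$ for which $A_B$ is invertible.

For a base $B$ and $j\notin B$, let $c^{B,j}$ be the vector of $\ker A$ that is supported on $B\cup\{j\}$ and has $j$th coordinate $1$. Fix $\rho\in\R^N$ that is \textbf{generic}, meaning that all the numbers $\langle\rho,c^{B,j}\rangle$ are nonzero. Let $s_j(B)=\pm1$ be the sign of $\langle\rho,c^{B,j}\rangle$.

\begin{definition}[Li--Postnikov, see {\cite[Section 3]{kmp}}]
The \textbf{external semi-activity} $\ext(B)$ is the number of $j\notin B$ with $s_j(B)=1$. For flat $A$ we put $f_A(t)=\sum_B|\det A_B|\,t^{\ext(B)}$.
\end{definition}

The polynomial $f_A$ is independent of $\rho$ and palindromic \cite[Section 3]{kmp}. It has degree $r$ and positive coefficients \cite[Theorem 1.1]{gy2}. Rescaling a row of $A$ multiplies $f_A$ by a positive constant, and a block diagonal sum of flat matrices is flat, with the product polynomial. We use one more result.

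\begin{theorem}[{\cite[Theorems 1 and 2]{kmp}}, \cite{hmv}]\label{thm:special}
If $L$ has a connected special alternating diagram, then $L$ is flat and the coefficients of $F_L$ are log-concave.
\end{theorem}

In particular $L_0$ is always flat.

\subsection{Gale vectors}
The \textbf{Gale vectors} $b_1,\dots,b_N\in(\ker A)^*\cong\R^r$ are the restrictions of the coordinate functions to $\ker A$. Flatness says precisely that
\[
b_1+\dots+b_N=0 .
\]
A set $B$ is a base if and only if $(b_j)_{j\notin B}$ is a basis of $\R^r$. There is a constant $\kappa>0$ with
\begin{equation}\label{eq:gale}
|\det A_B|=\kappa\,|\det(b_j)_{j\notin B}|\qquad\text{for all $d$-element sets }B .
\end{equation}
If $r\ge1$, we choose the coordinates on $(\ker A)^*$ so that $\kappa=1$. The vectors $c^{B,j}$, $j\notin B$, form the basis of $\ker A$ dual to $(b_j)_{j\notin B}$. This gives the following description of the signs.

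\begin{lemma}\label{lem:signs}
Let $v=\sum_i\rho_ib_i$. Then $s_j(B)$ is the sign of the coefficient of $b_j$ when $v$ is expanded in the basis $(b_k)_{k\notin B}$. \qed
\end{lemma}

\section{The variance of $f_A$}\label{sec:var}

In this section we prove Theorem \ref{thm:intro-var}. We first treat corank two, and then sum over all submatrices of corank two. Summation of this kind is familiar from McMullen's formula for the $h$-vectors of the faces of a simple polytope. The inequality is close in spirit to inequalities for mixed volumes with centrally symmetric reference bodies due to Alesker and to Kotrbat\'y and Wannerer \cite{kw}.

\subsection{Corank two}
Let $A$ be flat of corank $2$. Its Gale vectors span the plane and sum to zero. Placed end to end in the order of their directions, the nonzero ones trace the boundary of a convex polygon $K_A$.

\begin{lemma}\label{lem:polygon}
If $f_A=a_0+a_1t+a_2t^2$, then
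\[
a_1=2\Area(K_A),\qquad a_0+a_1+a_2=\Area(K_A-K_A).
\]
Consequently
\[
f_A(-1)=\Area(K_A-K_A)-4\Area(K_A)\ge0,
\]
with equality if and only if $K_A$ is centrally symmetric.
\end{lemma}

\begin{proof}
By \eqref{eq:gale}, $f_A(1)=\sum_{j<k}|\det(b_j,b_k)|$. This is the area of the zonotope $\sum_j[0,b_j]$. The boundaries of this zonotope and of $K_A-K_A$ are both traced by the vectors $\pm b_j$, so the two polygons are translates of each other. This proves the second formula.

Let $\eta$ be a nonzero linear form with $\eta(v)=0$. As $\rho$ is generic, $\eta(b_j)\ne0$ whenever $b_j\neq0$. If $b_j,b_k$ is a basis and $v=xb_j+yb_k$, then $x\eta(b_j)+y\eta(b_k)=0$. By Lemma \ref{lem:signs}, the complementary base has semi-activity $1$ exactly when $\eta(b_j)$ and $\eta(b_k)$ have the same sign. Thus
\begin{equation}\label{eq:a1}
a_1=\sum_{\substack{j<k\\ \eta(b_j),\,\eta(b_k)>0}}|\det(b_j,b_k)|+\sum_{\substack{j<k\\ \eta(b_j),\,\eta(b_k)<0}}|\det(b_j,b_k)| .
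\end{equation}

Cut $K_A$ along the chord joining the vertices where $\eta$ is smallest and largest. One of the two pieces, possibly degenerate, is bounded by the chord and by the Gale vectors $u_1,\dots,u_m$ on which $\eta$ is positive, listed counterclockwise. Its area is
\[
\frac12\sum_k\det(u_1+\dots+u_{k-1},u_k)=\frac12\sum_{j<k}|\det(u_j,u_k)| ,
\]
which is half of the first sum in \eqref{eq:a1}. The other piece gives half of the second sum. Hence $a_1=2\Area(K_A)$.

Finally, the Brunn--Minkowski inequality \cite[Theorem 7.1.1]{schneider} states that $\Area(K+K')^{1/2}\ge\Area(K)^{1/2}+\Area(K')^{1/2}$ for planar convex bodies with interior, with equality exactly when they are positively homothetic. Apply it to $K_A$ and $-K_A$.
\end{proof}

\begin{remark}
The Rogers--Shephard inequality $\Area(K-K)\le6\Area(K)$ \cite{rs} translates into $a_0\le a_1$. So the two classical bounds on the difference body say together that $a_0\le a_1\le2a_0$. The triangle gives the polynomial of the trefoil.
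\end{remark}

\subsection{Arbitrary corank}

\begin{theorem}\label{thm:var}
Let $A$ be flat of rank $d$ and corank $r$. Then
\begin{equation}\label{eq:main}
\Var f_A=\frac r4+\frac1{2f_A(1)}\sum_U\Bigl(\Area(K_{A_U}-K_{A_U})-4\Area(K_{A_U})\Bigr),
\end{equation}
where $U$ runs over the sets of $d+2$ columns for which $A_U$ has rank $d$. In particular $\Var f_A\ge r/4$. The following are equivalent:
\begin{enumerate}
\item $\Var f_A=r/4$;
\item the Gale vectors on each line through the origin sum to zero;
\item $f_A$ is a constant multiple of $(1+t)^r$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a base $B$ we have $2\ext(B)-r=\sum_{j\notin B}s_j(B)$. Squaring, multiplying by $|\det A_B|$ and summing over $B$ gives
\[
4f_A(1)\Var f_A=rf_A(1)+2\sum_B\ \sum_{\substack{j<k\\ j,k\notin B}}|\det A_B|\,s_j(B)s_k(B).
\]
Group the terms of the double sum by $U=B\cup\{j,k\}$. The matrix $A_U$ is flat of corank $2$, and the restriction of $\rho$ to $U$ is generic for it. The vectors $c^{B,j}$ and $c^{B,k}$ are supported in $U$, so the signs $s_j(B)$ and $s_k(B)$ are the same for $A_U$ as for $A$. Their product is $-1$ exactly when $B$ has semi-activity $1$ in $A_U$. The terms belonging to $U$ therefore add up to $f_{A_U}(-1)$. Now \eqref{eq:main} and the inequality follow from Lemma \ref{lem:polygon}.

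\emph{(1) implies (2).} For $r\le1$, condition (2) is just flatness, so let $r\ge2$. Call a subspace $W\subset\R^r$ a \emph{Gale subspace} if it is spanned by Gale vectors, and put $\tau(W)=\sum_{b_i\in W}b_i$. We show that $\tau(W)=0$ for every Gale subspace.

Let $W$ have dimension $r-2$. Choose a basis of $W$ among the Gale vectors, and let $U$ be the complementary set of indices. Then $A_U$ has rank $d$, and its Gale vectors are the images in $\R^r/W$ of the $b_j$ with $j\in U$. By (1), \eqref{eq:main} and Lemma \ref{lem:polygon}, the polygon $K_{A_U}$ is centrally symmetric. So the images that lie on any one line sum to zero. In other words, $\tau(W')\in W$ for every Gale subspace $W'\supset W$ of dimension $r-1$.

Now fix $W'$ of dimension $r-1$. The Gale subspaces of codimension one in $W'$ have zero intersection, because they include the coordinate hyperplanes of a basis of $W'$. Hence $\tau(W')=0$.

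We continue by downward induction on the dimension. Let $\dim W\le r-2$, and let $W_1,\dots,W_m$ be the Gale subspaces that contain $W$ with codimension one. Then $m\ge2$, and each $b_i\notin W$ lies in exactly one $W_l$. Therefore
\[
0=\sum_ib_i=\sum_{l=1}^m\tau(W_l)-(m-1)\tau(W),
\]
and $\tau(W)=0$ follows.

\emph{(2) implies (3).} We may assume $r\ge1$. Group the bases $B$ by the set of $r$ independent lines spanned by the vectors $b_j$, $j\notin B$. For one such set of lines, write $v=u_1+\dots+u_r$ with $u_l$ on the $l$th line. Each $u_l$ is nonzero, since $\rho$ is generic. Write the Gale vectors on that line as $x_{li}u_l$. By \eqref{eq:gale} and Lemma \ref{lem:signs}, the group contributes
\[
|\det(u_1,\dots,u_r)|\ \prod_{l=1}^r\Bigl(\sum_{i:\,x_{li}<0}|x_{li}|+t\sum_{i:\,x_{li}>0}x_{li}\Bigr)
\]
to $f_A$. By (2), each factor is a constant multiple of $1+t$.

That (3) implies (1) is clear.
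\end{proof}

For fixed $r$, the inequality $\Var f\ge r/4$ is linear in the coefficients of $f$ once it is multiplied by $f(1)$. It therefore also holds for positive combinations of flat polynomials of degree $r$, and for their nonzero limits.

\section{Alternating links that are not flat}\label{sec:nonflat}

\subsection{First examples}

\begin{corollary}\label{cor:real}
Let $L$ be a non-split alternating link. If the zeros of $\Delta_L$ are real and not all equal to $1$, then $L$ is not flat.
\end{corollary}

\begin{proof}
The zeros of $F_L$ are negative, and those different from $-1$ come in reciprocal pairs. So $F_L$ is a constant times a power of $1+t$ times a nonempty product of factors $1+ct+t^2$ with $c>2$. Such a factor has variance $2/(c+2)<1/2$. By additivity, $\Var F_L<r/4$.
\end{proof}

\begin{example}
The following knots are not flat. The last two have non-real zeros, so they need Theorem \ref{thm:var} itself.
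\[
\begin{array}{c|c|c|c}
\text{knot}&\text{coefficients of }F_L&\Var F_L&r/4\\ \hline
4_1&1,3,1&2/5&1/2\\
6_1&2,5,2&4/9&1/2\\
7_6&1,5,7,5,1&18/19&1\\
7_7&1,5,9,5,1&6/7&1
\end{array}
\]
By additivity, no connected sum of these knots is flat either.
\end{example}

\subsection{Twisting a non-special diagram}
We now prove Theorem \ref{thm:intro-twist}. We write $\|X\|^2=\tr(XX^T)$. Lower density is measured in the cubes $\{0,\dots,M\}^E$ as $M\to\infty$.

\begin{theorem}\label{thm:twist}
Let $D$ be a connected prime alternating diagram. If $D$ is special, then $L(n)$ is flat for all $n$. Otherwise the set of $n$ with $\Var F_{L(n)}<r/4$ has positive lower density, and $L(n)$ is not flat for these $n$.
\end{theorem}

\begin{proof}
Twisting only inserts small Seifert circles with empty interiors, so it preserves specialness. The first assertion follows from Theorem \ref{thm:special}.

Suppose that $D$ is not special. For $w\in\R_{>0}^E$ define the skew-symmetric matrices
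\[
X(w)=S(w)^{-1/2}\,\Omega\,S(w)^{-1/2},\qquad Y(w)=S(w)^{-1/2}\,J\,S(w)^{-1/2}.
\]
By Lemma \ref{lem:det} and \eqref{eq:var}, for $w=2n+\mathbf 1$ we have
\begin{equation}\label{eq:phi}
4\Var F_{L(n)}=r+\Phi\bigl(X(w),Y(w)\bigr),
\end{equation}
where
\[
\Phi(X,Y)=\frac{d^2}{d\theta^2}\Big|_{\theta=0}\log\det\bigl(I+\tanh\theta\;X+\sech\theta\;Y\bigr).
\]
The function $\Phi$ is analytic near $(0,0)$. For skew-symmetric $Z$, the Taylor series of $\log\det(I+Z)$ begins with $\frac12\|Z\|^2$. The second derivatives at $0$ of $\tanh^2\theta$, $\tanh\theta\sech\theta$ and $\sech^2\theta$ are $2$, $0$ and $-2$. Hence
\begin{equation}\label{eq:taylor}
\Phi(X,Y)=\|X\|^2-\|Y\|^2+O\bigl((\|X\|+\|Y\|)^3\bigr).
\end{equation}

Put $h(w)=\|X(w)\|^2-\|Y(w)\|^2$, that is,
\[
h(w)=\tr\bigl(S(w)^{-1}\Omega\,S(w)^{-1}\Omega^T\bigr)-\tr\bigl(S(w)^{-1}J\,S(w)^{-1}J^T\bigr).
\]
We claim that $h$ takes a negative value. Let $\alpha$ and $\beta$ be the cycles of Lemma \ref{lem:cycles}, of lengths $a$ and $b$. Give their edges weight $1$, and give all other edges weight $\mu$. Then $S(w)=S'+\mu S''$, where $S''$ is positive semidefinite. The kernel of $S''$ is the cycle space of $\alpha\cup\beta$, which is spanned by $\alpha$ and $\beta$. In that basis the restriction of $S'$ is diagonal with entries $a$ and $b$. Therefore
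\[
\lim_{\mu\to\infty}S(w)^{-1}=\frac{\alpha\alpha^T}{a}+\frac{\beta\beta^T}{b}.
\]
The form $\Omega$ vanishes on the span of $\alpha$ and $\beta$, because it is skew-symmetric and block diagonal. On the other hand $\alpha^TJ\beta=\pm1$. So $h(w)\to-2/(ab)$, which proves the claim.

The matrices $X(w)$ and $Y(w)$ are continuous in $w$ and homogeneous of degree $-1$. Hence there are a closed cube $\mathcal C\subset(0,1)^E$ with nonempty interior and a constant $c>0$ such that $h\le-c$ on $\mathcal C$. By \eqref{eq:taylor}, uniformly for $w\in M\mathcal C$,
\[
\Phi\bigl(X(w),Y(w)\bigr)\le-cM^{-2}+O(M^{-3}).
\]
This is negative for large $M$. The number of $n\in\Z_{\ge0}^E$ with $2n+\mathbf 1\in M\mathcal C$ is asymptotic to a positive multiple of $M^{|E|}$, and all of them lie in $\{0,\dots,M\}^E$. The theorem now follows from \eqref{eq:phi} and Theorem \ref{thm:var}.
\end{proof}

\begin{remark}
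For large $M$, the links found in this proof satisfy Fox's conjecture. Indeed, if $\widehat F_{L(n)}(\theta)=0$ for a complex $\theta$, then $|\cosh\theta|\le|\sinh\theta|\,\|X\|+\|Y\|$. So all zeros of $F_{L(n)}$ are close to $-1$. Its real linear and quadratic factors are then log-concave with positive coefficients, and hence so is $F_{L(n)}$. These links fail to be flat because their coefficients are too sharply peaked.
\end{remark}

\section{Comparison with the connected sum}\label{sec:comp}

In this final section we prove Theorem \ref{thm:intro-comp}. The diagram $D$ is connected and alternating, but need not be prime. Let $S_\pm$ and $\Omega_\pm$ be the restrictions of $S(\mathbf 1)$ and $\Omega$ to $H_\pm$. Let $\nu_1,\nu_2,\dots$ be the nonzero singular values of
\[
Z=S_+^{-1/2}\,Q\,S_-^{-1/2}.
\]
The proof uses the observation behind the Ostrowski--Taussky determinant inequality: adding a skew-symmetric matrix to a positive scalar matrix does not decrease its singular values.

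\begin{theorem}\label{thm:comp}
For all real $\theta$,
\[
\frac{\widehat F_L(\theta)}{\widehat F_L(0)}\le\frac{\widehat F_{L_0}(\theta)}{\widehat F_{L_0}(0)}\ \prod_i\frac{1+\nu_i^2\sech^2\theta}{1+\nu_i^2}.
\]
If $D$ is prime and not special, then the product is less than $1$ for $\theta\ne0$.
\end{theorem}

\begin{proof}
Put $M_\pm=\cosh\theta\,S_\pm+\sinh\theta\,\Omega_\pm$ and $T_\pm=S_\pm^{1/2}M_\pm^{-1}S_\pm^{1/2}$. By Lemma \ref{lem:det} and the Schur complement formula,
\[
\widehat F_L(\theta)=\det\begin{pmatrix}M_+&Q\\-Q^T&M_-\end{pmatrix}=\widehat F_{L_0}(\theta)\,\det\bigl(I+T_+ZT_-Z^T\bigr).
\]
The matrix $T_\pm^{-1}$ is $\cosh\theta\,I$ plus a skew-symmetric matrix. So $|T_\pm^{-1}x|\ge\cosh\theta\,|x|$ for all $x$, and the operator norm of $T_\pm$ is at most $\sech\theta$. The operator norm of the exterior power $\wedge^kT_\pm$ is then at most $\sech^k\theta$. By the Cauchy--Schwarz inequality for the trace form,
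\begin{align*}
\det\bigl(I+T_+ZT_-Z^T\bigr)&=\sum_k\tr\Bigl((\wedge^kT_+)(\wedge^kZ)(\wedge^kT_-)(\wedge^kZ)^T\Bigr)\\
&\le\sum_k\sech^{2k}\theta\;\|{\wedge^kZ}\|^2=\prod_i\bigl(1+\nu_i^2\sech^2\theta\bigr).
\end{align*}
At $\theta=0$ we have $T_\pm=I$, and equality holds. Dividing by the value at $0$ gives the inequality. If $D$ is prime and not special, then $Q\ne0$ by Lemma \ref{lem:cycles}, so there is at least one $\nu_i$.
\end{proof}

For the standard diagram of the figure-eight knot, $S_\pm=(2)$ and $\nu_1=1/2$, and the theorem holds with equality.

\begin{corollary}\label{cor:comp}
Let $p=(r+|\sigma(L)|)/2$ and $q=(r-|\sigma(L)|)/2$. For all $t>0$,
\[
\frac{F_L(t)}{F_L(1)}\le\frac{F_{L_0}(t)}{F_{L_0}(1)}\le\frac{[p+1]\,[q+1]}{(p+1)(q+1)} .
\]
In particular $\Var F_L\le\bigl(p(p+2)+q(q+2)\bigr)/12$. Equality holds throughout for the connected sum of the torus link $T(2,p+1)$ with the mirror image of $T(2,q+1)$.
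\end{corollary}

\begin{proof}
The first inequality follows from Theorem \ref{thm:comp}, as both polynomials have degree $r$.

The form $V+V^T$ is positive definite on $H_+$ and negative definite on $H_-$. Hence the dimensions of these spaces are $p$ and $q$, in some order. Accordingly $F_{L_0}$ is the product of two polynomials of degrees $p$ and $q$, one coming from the positive pieces $D_R$ and one from the negative pieces. Both are palindromic. Both are log-concave by Theorem \ref{thm:special}, since products of log-concave polynomials with positive coefficients are log-concave.

If $g$ is such a polynomial, of degree $m$, then it is unimodal. So $\widehat g$ is a nonnegative combination of the functions $\sinh(k\theta)/\sinh\theta$ with $1\le k\le m+1$. The quotient $\sinh(k\theta)/(k\sinh\theta)$ is nondecreasing in $k$, and therefore $g(t)/g(1)\le[m+1]/(m+1)$. This proves the second inequality.

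The variance bound follows from \eqref{eq:var} by comparing second derivatives at $\theta=0$. For the stated connected sum we have $F_L=[p+1][q+1]$.
\end{proof}

\end{document}
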